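\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Condition}{Condition}
\renewcommand{\theCondition}{\Alph{Condition}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\sE}{\mathbb E}
\newcommand{\sW}{\mathbb W}
\newcommand{\sR}{\mathbb R}
\newcommand{\sZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\hh}{\varphi}
\newcommand{\nor}[1]{\lVert#1\rVert}

\begin{document}

\title[Deterministic time reversal]{On the Deterministic Time Reversal of Randomly Kicked Navier--Stokes Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time reversal of the two-dimensional Navier--Stokes flow kicked at random times in finitely many Fourier modes. If these modes lie neither on a line nor on a circle, then for almost every finite set of kicks the reversed process is deterministic: the present state determines the whole past. No smallness assumption is needed. For kicks with a density we show that the reversed jump intensity vanishes and that every reversed jump is forced. We also obtain a deterministic reversal for randomly switched forces.
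\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the time reversal $X^\star_t=X_{(T-t)-}$ of a piecewise deterministic Markov process (PDMP) whose deterministic motion is the Navier--Stokes flow on the two-dimensional torus. The basic example is a fluid whose vorticity receives a fixed kick, say $\cos y_1+\cos(y_1+y_2)$, at the times of a Poisson process. We prove that, for all viscosities outside a set of Hausdorff dimension zero, the reversed process contains no randomness beyond its initial state. One snapshot of the fluid determines the exact times of all earlier kicks.

The general theory of reversed Markov processes goes back to \cite{Kol,Nag,CW}. For PDMPs in the sense of Davis \cite{Davis}, a special class was reversed in \cite{FGR} and the general case by L\"opker and Palmowski \cite{LP}. They assume that the post-jump distribution $\pi_Q$ is absolutely continuous with respect to the stationary distribution $\nu$ in the interior of the state space, and they find that the reversed jump intensity is proportional to $d\pi_Q/d\nu$. Later results of this type \cite{CL} underlie generative models \cite{BSSMD}. In discrete time, a chain such as $x\mapsto(x+\varepsilon)/2$ with Bernoulli noise $\varepsilon$ is well known to be deterministic in reverse. Poisson times, however, are continuous random variables, and a smooth finite-dimensional system cannot store arbitrarily many of them.

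PDMPs on function spaces appear as kicked or switched partial differential equations \cite{Ner,LMR}, as neuron models \cite{BR} and as samplers \cite{DB}; see \cite{KS} for randomly forced fluids. Work on time reversal in infinite dimensions has concentrated on diffusions \cite{FW,LZZ}. For the Navier--Stokes equations with white noise, Liang \cite{Liang} shows that the forward and reversed path laws are mutually singular unless the forced modes lie on a line or a circle, the degenerate configurations known from \cite{HM}. That result detects the direction of time from a whole path. We ask what a single state reveals about its past.

When the force is known, the past is determined by backward uniqueness \cite{BT}. For an unknown force, the closest result we know is due to Barnes, Liew and Titi \cite{BLT}. They show that non-degenerate trigonometric polynomials cannot be continued backwards as solutions, and that the same holds for almost every perturbation, by such a polynomial, of a fixed datum whose Fourier coefficients have Gaussian decay. Their argument exhibits large coefficients in the Taylor series in time. Lemma \ref{chain} and Theorem \ref{rigid}(ii) below are statements of the same kind, in the quantitative form that we need. The states of our PDMP are not known to have Gaussian decay, and they depend on the very kick that is being tested. We therefore need one exceptional set of kicks that serves for \emph{all} solutions. Proposition \ref{rest} provides it and is the main new step.

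There are three sections. In Section 1 we show that, at almost every instant, a typical kick leaves the fluid in a state from which the equation cannot be solved backwards. In Section 2 we deduce the parameters of the reversed process and prove our main result, Theorem \ref{main}: almost surely
\begin{equation}\label{key}
X_{(T-t)-}=\psi_t(X_T),\qquad 0\le t<T.
\end{equation}
The map $\psi_t$ solves the equation backwards for as long as possible, removes the only kick whose removal allows it to go on, and repeats. It depends neither on the jump intensity nor on the probabilities of the kicks. As a consequence, the stationary distribution determines the law of the process, and the transition semigroup has no spectral gap in $L^2(\nu)$. Section 3 gives the exact condition on the forced modes for Poisson kicks and treats randomly switched forces.

Three conditions will be used. Condition (A) makes the process well defined, (B) makes the times of the reversed jumps deterministic, and (C) does the same for their sizes. Kicks with a density satisfy (B) but not (C). For them we do not prove \eqref{key}, only that every reversed jump is forced and that its destination is confined to a null set.

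\subsection{Preliminaries}

For $k,l\in\sZ^2\setminus\{0\}$ let $e_k(y)=e^{ik\cdot y}$, $|k|_1=|k_1|+|k_2|$ and $k\wedge l=k_1l_2-k_2l_1$. Let $\sW$ be the complex Banach space of series $x=\sum_{k\ne0}x_ke_k$ with $\nor x=\sum|x_k|<\infty$. The state space $\sE$ consists of the real-valued elements of $\sW$. The vorticity equation with force $f$ is
\begin{equation}\label{ns}
u'=\Delta u+B(u,u)+f,\qquad B(e_k,e_l)=-\frac{k\wedge l}{|k|^2}\,e_{k+l}.
\end{equation}
We have set the viscosity equal to one. Viscosity $\eta$ is reduced to this case by passing to $\eta^{-1}u(t/\eta)$, which divides all kicks by $\eta$. We shall use that
\begin{gather}
|B(u,v)_m|\le|m|\sum_{k+l=m}|u_k||v_l|,\label{bil}\\
B(e_k,e_l)+B(e_l,e_k)=(k\wedge l)\big(|l|^{-2}-|k|^{-2}\big)e_{k+l}.\label{sym}
\end{gather}
It is classical \cite{Temam} that for $x\in\sE$ and a real trigonometric polynomial $f$ there is a unique global solution $\hh^f_t(x)$, which is smooth for $t>0$. We write $\hh_t=\hh^0_t$. As $t\to\infty$, $\hh_t(x)$ tends to zero in every Sobolev space, and hence in $\sW$. Forces $f\ne0$ are needed only in Section \ref{switch}.

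Put $\Sigma=\{t\ne0:|\arg t|<4\pi/9\}$ and $\theta=2\pi/5$. The next lemma is a form of the classical analyticity in time \cite{FT}.

\begin{Lemma}\label{hol}
There are $c_0,\rho\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] For $R\ge1$, the solution $\hh^f_t(x)$ is defined, jointly holomorphic and bounded by $3R$ for $t\in\Sigma$ with $|t|<c_0R^{-2}$ and $x,f\in\sW$ with $\nor x,\nor f<R$. It tends to $x$ as $t\to0$.
\item[(ii)] For $\nor x<\rho$ and $t\in\Sigma$, the solution $\hh_t(x)$ is defined, jointly holomorphic and bounded by $2\nor x$. For real $t\ge0$,
\[
\sum_k e^{t|k|_1/2}|\hh_t(x)_k|\le2\nor x .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Iterate the map $u\mapsto e^{t\Delta}x+\int_0^te^{(t-s)\Delta}(B(u(s),u(s))+f)\,ds$, integrating along the segment from $0$ to $t$. On $\Sigma$ we have $\sup_{m\neq 0}|m||e^{-|m|^2t}|\le C|t|^{-1/2}e^{-c|t|}$. By \eqref{bil}, the bilinear part has norm at most $C\min(1,t_0^{1/2})$ for the supremum norm over $\Sigma\cap\{|t|<t_0\}$. If $c_0$ and $\rho$ are small, the map is therefore a contraction of the ball of radius $3R$ in case (i), and of radius $2\nor x$ in case (ii). All iterates are holomorphic.

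For the last estimate, repeat the argument for real $t$ with the weights $e^{t|m|_1/2}$. They are submultiplicative in $m$, and $|m|_1\le|m|^2$ gives
\[
e^{t|m|_1/2}e^{-(t-s)|m|^2}\le e^{s|m|_1/2}e^{-(t-s)|m|^2/2}.\qedhere
\]
\end{proof}

By composing finitely many short steps we see that $\hh^f_t(x)$ is holomorphic near every real point $(t,x,f)$ with $t>0$. In particular $\hh^f_t$ is injective on $\sE$: two solutions that meet agree at all later times, and hence at all times.

A Borel set in $\sR$ is \emph{polar} if its logarithmic capacity is zero. Polar sets have Hausdorff dimension zero, and a countable union of them is polar \cite{Ran}. For $0<\beta\le1$, a family $(a_N)_{N\ge0}$ in a Banach space, indexed by real $N$, is called \emph{$\beta$-small} if $\nor{a_N}\le C\exp(-cN^\beta)$ for some $C,c>0$. Several families are \emph{uniformly} $\beta$-small if they share the constants.

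\begin{Lemma}\label{two}
Let $\Omega\subset\mathbb C^d$ be a product of bounded plane domains, and let $F_N$ be uniformly bounded holomorphic maps from $\Omega$ to a Banach space. Suppose that $F_N(z)$ is $\beta$-small for every $z$ in a Borel set $D\subset\Omega\cap\sR^d$, which is non-polar if $d=1$ and of positive Lebesgue measure if $d>1$. Then $F_N$ is uniformly $\beta$-small on every compact subset of $\Omega$.
\end{Lemma}

\begin{proof}
We may assume $\nor{F_N}\le1$. Let $d=1$. The relatively closed sets
\[
\{z:\nor{F_N(z)}\le q\exp(-N^\beta/q)\text{ for all }N\},\qquad q\in\mathbb N,
\]
cover $D$, so one of them contains a non-polar compact set $D_0$. By the two-constants theorem \cite{Ran}, for each compact $D_1\subset\Omega$ there is $\vartheta>0$ such that $\sup_{D_1}h\le\vartheta\sup_{D_0}h$ for every subharmonic $h\le0$ on $\Omega$. Take $h=\log\nor{F_N}$.

Let $d>1$, and let $D_1$ be a compact subset of the first factor. By Fubini's theorem and the first case, $F_N(\cdot,z')$ is $\beta$-small in the supremum norm over $D_1$ for a set of $z'\in\sR^{d-1}$ of positive measure. Now use induction, with values in the space of continuous functions on $D_1$.
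\end{proof}

\subsection{States with a past}

We say that a state \emph{has a past} if it belongs to $\cP=\cP^0$, where
\[
\cP^f=\bigcup_{\delta>0}\hh^f_\delta(\sE).
\]
These sets are Borel by the Lusin--Souslin theorem, since $\hh_\delta^f$ is continuous and injective. We test for a past with a variant of the FBI transform \cite{Sjo}. Given $R\ge1$, put $r=c_0/(2R^2)$ and let $\gamma$ be the polygonal path through $re^{-i\theta}$, $0$ and $re^{i\theta}$. For $\nor x,\nor f<R$ define, using the principal branch,
\begin{equation}\label{G}
G_N(x,f)=\int_\gamma\hh^f_t(x)\exp\big(-N(-t)^{4/5}\big)\,dt,\qquad G_N(x)=G_N(x,0).
\end{equation}
We have
\begin{equation}\label{re}
\operatorname{Re}(-t)^{4/5}\ge\cos(12\pi/25)\,|t|^{4/5}\qquad\text{if }|\arg t|\ge\theta .
\end{equation}
Hence the maps $G_N$ are holomorphic and uniformly bounded. A change of $R$ alters $G_N(x,f)$ by a $1$-small family, so smallness does not depend on $R$.

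If $x\in\cP^f$, then $G_N(x,f)$ is $1$-small. Indeed, $\hh^f_t(x)$ then extends holomorphically to a disc $|t|\le\delta<r$. By Cauchy's theorem we can replace the part of $\gamma$ inside this disc by the arc $\{|t|=\delta,\ |\arg t|\ge\theta\}$, and then \eqref{re} applies. The Borel sets
\[
\cA=\{x\in\sE:G_N(x)\text{ is $1$-small}\},\qquad
\cN=\{x\in\sE:G_N(x)\text{ is $\tfrac7{12}$-small}\}
\]
thus satisfy $\cP\subset\cA\subset\cN$. The set $\cN$ will be the set of exceptional kicks.

\subsection{Passage to the state of rest}

Lemma \ref{two} carries smallness along any bounded part of a trajectory, much as holomorphic extendability propagates along complex curves \cite{HT}. We now carry it all the way to the origin, the common limit of all trajectories.

The decay rate $e^{-s}$ of solutions is too slow for a direct passage to the limit. We therefore cancel a growing number of terms in their long-time expansion, which is an expansion of the kind introduced by Foias and Saut \cite{FS}.

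\begin{Proposition}\label{rest}
Let $x\in\sE$, let $U\subset\sW$ be an open set containing $0$ and $\{\hh_s(x):s\ge0\}$, and let $F_N:U\to\sW$ be holomorphic and uniformly bounded. If $F_N(\hh_s(x))$ is $1$-small for a non-polar set of $s>0$, then $F_N(0)$ is $\frac7{12}$-small.
\end{Proposition}

\begin{proof}
Assume $\nor{F_N}\le1$. It suffices to consider large $N$. Choose $0<\varepsilon<\rho$ such that $U$ contains the ball of radius $2\varepsilon$ about $0$, and choose $s_0$ such that $w=\hh_{s_0}(x)$ has norm less than $\varepsilon/2$. Then $g_N(s)=F_N(\hh_s(w))$ is holomorphic on $\Sigma$. Put
\[
S=N^{1/3},\qquad M=\lfloor N^{1/4}\rfloor .
\]

\noindent 1) \emph{Smallness at late times.} Apply Lemma \ref{two} to $F_N(\hh_s(x))$ on a thin neighbourhood of a sufficiently large compact interval in $(0,\infty)$. It shows that $g_N$ is $1$-small on $[1,2]$. A second application, on $\Sigma\cap\{|s|<3\}$, gives $\nor{g_N}\le e^{-cN}$ on the arc $\{|s|=1,\ |\arg s|\le\theta\}$.

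The harmonic function $\operatorname{Re}s^{-5/4}$ takes values in $[0,1]$ on the region $\{|s|>1,\ |\arg s|<\theta\}$ and vanishes on its two boundary rays. So $\log\nor{g_N(s)}+cN\operatorname{Re}s^{-5/4}$ is subharmonic and bounded above in this region, and non-positive on its boundary. By the Phragm\'en--Lindel\"of principle it is non-positive throughout. Hence
\begin{equation}\label{late}
\sup_{|s-2S|\le S/2}\nor{g_N(s)}\le\exp(-c'NS^{-5/4})=\exp(-c'N^{7/12}).
\end{equation}

\noindent 2) \emph{A differential operator.} Let
\[
L=\prod_{m=1}^{M^2}\Big(1+\frac1m\frac d{ds}\Big)^M=\sum_j\ell_j\frac{d^j}{ds^j}.
\]
It fixes constants and annihilates $s^ie^{-ms}$ for $0\le i<M$ and $1\le m\le M^2$. The coefficients of $1+\zeta/m$ are dominated by those of $e^{\zeta/m}$. Therefore $0\le\ell_j\le h^j/j!$ with $h=M(1+2\log M)$, and $h\le S/4$ for large $N$. For $g$ holomorphic on $\Sigma$, Cauchy's estimates give
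\begin{equation}\label{L}
\nor{(Lg)(S)}\le\sum_j(2h/S)^j\sup_{|s-S|\le S/2}\nor{g(s)}\le2\sup_{|s-S|\le S/2}\nor{g(s)} .
\end{equation}

\noindent 3) \emph{A disc through the origin.} For $|z|<1$ put
\[
w(z)=\sum_kz^{|k|_1}e^{S|k|_1/2}\hh_S(w)_k\,e_k,\qquad
H(z)=L\big[F_N(\hh_s(w(z)))\big]_{s=S}.
\]
By Lemma \ref{hol}(ii), $\nor{w(z)}<\varepsilon$. So $H$ is holomorphic, $\nor H\le2$ and $H(0)=F_N(0)$. Since $w(e^{-S/2})=\hh_S(w)$, the estimates \eqref{late} and \eqref{L} yield
\begin{equation}\label{H}
\nor{H(e^{-S/2})}\le2\exp(-c'N^{7/12}).
\end{equation}

We claim that $H(z)-H(0)=O(z^{M+1})$. Say that a function of $s$ has \emph{type $d$} if it is a linear combination, with vector coefficients, of the functions $s^ie^{-ms}$ with integers $0\le i<d$ and $1\le m\le d^2$. A bilinear expression in functions of types $a$ and $b$ has type $a+b$, and it contains only powers $s^i$ with $i\le a+b-2$.

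Write $\hh_s(w(z))=\sum_{d\ge1}z^du_d(s)$. Then
\[
u_d'=\Delta u_d+\sum_{a+b=d}B(u_a,u_b),
\]
and $u_d(0)$ contains only modes with $|k|_1=d$. By induction, $u_d$ contains only modes with $|k|_1\le d$ and has type $d$. Indeed, solving for the mode $k$ introduces the integer exponent $|k|^2\in[1,d^2]$ and raises powers of $s$ by at most one.

For $d\ge1$, the coefficient of $z^d$ in $F_N(\hh_s(w(z)))$ is a finite sum of multilinear expressions in $u_{d_1},\dots,u_{d_n}$ with $d_1+\dots+d_n=d$. It thus has type $d$, and $L$ annihilates it if $d\le M$. This proves the claim.

By the Schwarz lemma,
\[
\nor{H(e^{-S/2})-F_N(0)}\le3e^{-(M+1)S/2}\le3\exp(-N^{7/12}/2).
\]
Together with \eqref{H} this completes the proof.
\end{proof}

\subsection{Trigonometric polynomials}

It remains to show that $\cN$ is small. By \eqref{ns}, $ae^{-|k|^2t}e_k$ is a solution of the unforced equation. By \eqref{sym}, the equation linearized about it has solutions $\sum_{j\ge0}a^jv_j(t)e_{l+jk}$, where, for $j\ge1$,
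\begin{equation}\label{rec}
\begin{gathered}
v_j'=-|l+jk|^2v_j+c_je^{-|k|^2t}v_{j-1},\qquad v_j(0)=0,\\
c_j=(k\wedge l)\big(|l+(j-1)k|^{-2}-|k|^{-2}\big).
\end{gathered}
\end{equation}
The initial value $e_l$ corresponds to $v_0=e^{-|l|^2t}$. The initial value zero with a constant source $e_l$ corresponds to $v_0=(1-e^{-|l|^2t})/|l|^2$.

\begin{Lemma}\label{chain}
Let $k\wedge l\ne0$, $k\cdot l\ge0$ and $|k|\ne|l|$, and let $v_0$ be either of these two functions. There is no $a\ne0$ for which, uniformly in $j$, the functions $a^jv_j$ are bounded on $\{|t|\le r,\ |\arg t|\le\theta\}$ and the integrals
\[
I_{j,N}=\int_\gamma a^jv_j(t)\exp\big(-N(-t)^{4/5}\big)\,dt
\]
are $\frac7{12}$-small.
\end{Lemma}

\begin{proof}
Suppose there is such an $a$. The $v_j$ are entire, so in $I_{j,N}$ we may replace $\gamma$ by the arc $\gamma'=\{|t|=r,\ |\arg t|\ge\theta\}$. Let $n\ge1$ and $\alpha=5(n+1)/4$. By \eqref{re}, on $\gamma'$ we have
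\[
(-t)^{-n-1}=\frac1{\Gamma(\alpha)}\int_0^\infty N^{\alpha-1}\exp\big(-N(-t)^{4/5}\big)\,dN .
\]
Split Cauchy's integral over $|t|=r$ into $\gamma'$ and the remaining arc. With constants independent of $j$ and $n$ we obtain
\begin{equation}\label{up}
\begin{split}
\frac{|a^jv_j^{(n)}(0)|}{n!}&\le Cr^{-n}+\frac1{\Gamma(\alpha)}\int_0^\infty N^{\alpha-1}|I_{j,N}|\,dN\\
&\le Cr^{-n}+C_1^n\,\frac{\Gamma(12\alpha/7)}{\Gamma(\alpha)}\le C_2^n\,n^{25n/28}.
\end{split}
\end{equation}

On the other hand, the Laplace transforms satisfy
\[
\hat v_j(\zeta)=\frac{c_j\,\hat v_{j-1}(\zeta+|k|^2)}{\zeta+|l+jk|^2}.
\]
So $\hat v_j(\zeta)=c_1\cdots c_j/\prod_i(\zeta+m_i)$ with $j+1$ or $j+2$ numbers $m_i\ge0$, one of which is $|l+jk|^2\ge j^2$. Now $v_j^{(n)}(0)$ is the coefficient of $\zeta^{-n-1}$ in the expansion at infinity, and all terms contributing to it have the same sign. Hence
\[
|v_j^{(n)}(0)|\ge|c_1\cdots c_j|\,j^{2(n-j-1)},\qquad n>j\ge1 .
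\]
The numbers $|c_j|$ are bounded away from zero, because $|l|\ne|k|$ and $|l+ik|^2\ge|k|^2+1$ for $i\ge1$. For $n=30j$ the left side of \eqref{up} is therefore at least $c^nn^{14n/15}$. Since $14/15>25/28$, this is impossible for large $j$.
\end{proof}

A finite symmetric set $Z\subset\sZ^2\setminus\{0\}$ is \emph{degenerate} if it lies on a line through the origin or on a circle centred at the origin. A real trigonometric polynomial $p$ is degenerate if $\{k:p_k\ne0\}$ is. We call the points of $Z$ of maximal length \emph{outer} and the others \emph{inner}. To isolate the recursion \eqref{rec} we look at the convex hull of $Z$, as is done in \cite{EHS} for the Euler equation.

\begin{Lemma}\label{hull}
If $Z$ is non-degenerate, then it contains an outer point $k$ and an inner point $l$ with $k\wedge l\ne0$ and $k\cdot l\ge0$ such that the following holds. For every $j\ge0$, the only way to write $l+jk$ as a sum of $j+1$ points of $Z$, not all outer, is $l+k+\dots+k$, up to order.
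\end{Lemma}

\begin{proof}
The convex hull of $Z$ contains the origin in its interior, and all outer points are vertices.

Suppose first that an inner point lies on the boundary. Order the points of $Z$ on the boundary cyclically, and take consecutive outer points $k,k'$ with inner points between them. The angle from $k$ to $k'$ is at most $\pi$, because $-k$ is outer. So one of the two, say $k$, makes an angle of at most $\pi/2$ with its neighbour $l$ among these inner points. The points $k$ and $l$ lie on a common edge, so $k\wedge l\ne0$. Any $j+1$ points of $Z$ with sum $l+jk$ lie on that edge, and their distances from $k$ add up to $|l-k|$. Each distance is zero or at least $|l-k|$, which gives the assertion.

Suppose now that all points of $Z$ on the boundary are outer. There are at least four, so some edge $[k,k']$ has $k\cdot k'\ge0$. The functional $\chi(m)=(k+k')\cdot m$ is maximal on $Z$ exactly at $k$ and $k'$. Let $Y$ be the set of maximizers of $\chi$ among the inner points. On $Y$ we have $0\le\chi<\chi(k)$. Intersect $Y$ with a coset of $\sZ(k'-k)$ that meets it, and let
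\[
l=ak+bk',\qquad l'=(a-n)k+(b+n)k',\qquad n\in\{0,1,\dots\},
\]
be the two extreme points of the intersection.

By applying $\chi$ we see that a representation of $l+jk$ of the stated kind consists of one point of $Y$ and $j$ points of $\{k,k'\}$. If $i$ of the latter equal $k'$, the former is $l+i(k-k')$, so $i=0$. Thus $(k,l)$ has the uniqueness property, and so does $(k',l')$.

Exchanging the two pairs if necessary, we may assume $a\ge b$. Then $k\cdot l\ge k'\cdot l$, and $\chi(l)\ge0$ gives $k\cdot l\ge0$. If $b\ne0$, the pair $(k,l)$ is as required. If $b=0$, then $0<a<1$, so $k'\wedge l'\ne0$. Moreover $k'\cdot l'=a\,k\cdot k'+n(|k|^2-k\cdot k')\ge0$, and we take $(k',l')$.
\end{proof}

\begin{Theorem}\label{rigid}\
\begin{enumerate}
\item[(i)] If $p\in\sE\setminus\cN$, then for every $x\in\sE$ the set $\{s>0:\hh_s(x)+p\in\cA\}$ is polar. In particular, $\hh_s(x)+p$ has no past for almost every $s$.
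\item[(ii)] If $p$ is a non-degenerate trigonometric polynomial, then $\{A\in\sR:Ap\in\cN\}$ is polar.
\end{enumerate}
\end{Theorem}

\begin{proof}
For (i), apply Proposition \ref{rest} to $F_N(w)=G_N(w+p)$ on a large ball.

Suppose that the set in (ii) is not polar. Then a bounded part of it is not polar. By Lemma \ref{two}, with $R$ large, $G_N(Ap)$ is uniformly $\frac7{12}$-small for complex $|A|\le1$. Take $k,l$ from Lemma \ref{hull} for $Z=\{m:p_m\ne0\}$.

Expand $\hh_t(\sum_{m\in Z}a_me_m)$ in powers of the $a_m$. By Duhamel's formula, the monomial $a_{m_0}\cdots a_{m_j}$ occurs only in the Fourier mode $m_0+\dots+m_j$. Monomials of degree at least two in the outer variables alone do not occur, because by \eqref{sym} the equation is linear on the span of the outer modes. By Lemma \ref{hull}, the only monomial of degree $j+1$ in the mode $l+jk$ is therefore $a_la_k^j$. Setting the other variables to zero and linearizing in $a_l$, we find that its coefficient is $v_j(t)$, with $v_0=e^{-|l|^2t}$.

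So the coefficient of $A^{j+1}$ in $\hh_t(Ap)_{l+jk}$ is $p_lp_k^jv_j(t)$. Cauchy's estimates in $A$, applied to $\hh_t(Ap)$ and to $G_N(Ap)$, now contradict Lemma \ref{chain} with $a=p_k$.
\end{proof}

\begin{remark}
Non-degeneracy is necessary in (ii). If $p$ is degenerate, then $Ae^{t\Delta}p$ is a solution for all $t\in\sR$, so $Ap\in\cP$ for every $A$.
\end{remark}

\section{The reversed process}

\subsection{Definition}

Let $X_t$ be the PDMP on $\sE$ with flow $\hh_t$, measurable jump intensity $\lambda(x)$ and jump measure $\mu_x$. As in \cite{LP}, the jump times are $T_1<T_2<\dots$, and $W_n=X_{T_n-}$ and $Q_n=X_{T_n}$ are the states before and after the $n$-th jump. We put $T_0=0$ and $Q_0=X_0$. Thus
\[
P_x(T_1>t)=\exp\Big(-\int_0^t\lambda(\hh_s(x))\,ds\Big),
\]
and $Q_n$ is drawn from $\mu_{W_n}$. We call $Q_n-W_n$ the $n$-th kick.

\begin{Condition}
For every $x$, the function $s\mapsto\lambda(\hh_s(x))$ is locally integrable on $[0,\infty)$, and $T_n\to\infty$ almost surely.
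\end{Condition}

\begin{Condition}
There is a $\sigma$-finite measure $\kappa$ on $\sE$ with $\kappa(\cN)=0$ such that $\mu_x(x+\cdot)\ll\kappa$ for every $x$.
\end{Condition}

\begin{Condition}
There is a countable set $K\subset\sE\setminus\cN$ such that $\mu_x(x+K)=1$ for every $x$, and $p-p'\notin\cN$ for all distinct $p,p'\in K$.
\end{Condition}

Condition (C) implies (B), with $\kappa$ the counting measure on $K$. Both will be verified for concrete kicks in Section \ref{poisson}.

For $x\in\hh_t(\sE)$ let $\hh_{-t}(x)$ be the unique preimage of $x$. Define
\[
\tau^\star(x)=\sup\{t\ge0:x\in\hh_t(\sE)\},\qquad \Gamma^\star=\sE\setminus\cP=\{\tau^\star=0\}.
\]
The set $\Gamma^\star$ will play the role of the active boundary of the reversed process, that is, the set on which it is forced to jump.

Given $K$, we define a right-continuous path $t\mapsto\psi_t(x)$ as follows. For $t<\tau^\star(x)$ put $\psi_t(x)=\hh_{-t}(x)$. If $\tau^\star(x)$ is finite, let $q=\hh_{-\tau^\star(x)}(x)$, jump at time $\tau^\star(x)$ to the unique point of $(q-K)\cap\cP$, and start again from there. If one of these points does not exist or is not unique, or if the jumps accumulate, send the path to $0$ for all later times. The map $(t,x)\mapsto(t,\hh_t(x))$ is continuous and injective, so it has a Borel range and a Borel inverse. Hence $\tau^\star$ and $\psi$ are Borel measurable.

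\subsection{The parameters of the reversed process}

\begin{Theorem}\label{main}
Assume {\rm(A)} and {\rm(B)}, and let the initial distribution be arbitrary. Almost surely the following holds for every $n\ge1$ with $T_n<\infty$.
\begin{enumerate}
\item[(i)] $W_n\in\cP$ and $Q_n\in\Gamma^\star$. For $T_n\le t<T_{n+1}$,
\[
T_n=t-\tau^\star(X_t),\qquad Q_n=\hh_{-\tau^\star(X_t)}(X_t).
\]
\item[(ii)] For every $p\in\sE$, the set $\{a\in\sR:Q_n-ap\in\cP\}$ is polar.
\end{enumerate}
If {\rm(C)} holds, then almost surely each $W_n$ is the only point of $(Q_n-K)\cap\cP$, and for every $T>0$ the reversed process is deterministic:
\[
X^\star_t=\psi_t(X_T),\qquad 0\le t<T .
\]
\end{Theorem}

\begin{proof}
Condition on $Q_{n-1}=x$. On $\{T_n<\infty\}$, the joint law of the holding time $s=T_n-T_{n-1}$ and the kick $p$ is absolutely continuous with respect to $ds\otimes\kappa(dp)$. By Theorem \ref{rigid}(i) and Fubini's theorem, the Borel set $\{(s,p):\hh_s(x)+p\in\cA\}$ is null for this measure. So $Q_n\notin\cA$ almost surely, while $W_n=\hh_s(x)\in\cP$.

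For $T_n\le t<T_{n+1}$ we have $X_t=\hh_{t-T_n}(Q_n)$, so $\tau^\star(X_t)\ge t-T_n$. If also $X_t=\hh_{t-T_n+\delta}(x')$ with $\delta>0$, then injectivity gives $Q_n=\hh_\delta(x')\in\cP$, which we have excluded. This proves (i).

If the set in (ii) were not polar, Lemma \ref{two}, applied to $a\mapsto G_N(Q_n-ap)$, would give $Q_n\in\cA$.

Now assume (C). The countably many sets $\{s:\hh_s(x)+p-p'\in\cP\}$, with distinct $p,p'\in K$, are null. The holding time almost surely avoids all of them. So if $p$ is the $n$-th kick and $p'\ne p$, then $Q_n-p'=W_n+p-p'\notin\cP$. Together with (i), this shows that $\psi$ undoes the finitely many jumps in $(0,T]$ one after the other. After that it follows $\hh_{-t}$ back to time zero, since $\tau^\star(\hh_t(X_0))\ge t$.
\end{proof}

From now on let $X_t$ be stationary with distribution $\nu$, and extend it to $t\in\sR$. A fixed time is almost surely not a jump time.

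\begin{Corollary}\label{par}
Assume {\rm(A)}, {\rm(B)} and $0<\int\lambda\,d\nu<\infty$. The reversed process follows the flow $\hh_{-t}$ in $\cP$, has jump intensity $\lambda^\star=0$, and jumps exactly when it reaches $\Gamma^\star$. Its boundary measure, which counts the mean number of arrivals at $\Gamma^\star$ per unit time, is
\[
\sigma^\star=\int\lambda(x)\mu_x(\cdot)\,\nu(dx).
\]
The post-jump distribution $\pi_Q=\sigma^\star/\sigma^\star(\sE)$ is singular to $\nu$, since $\nu(\cP)=1$ and $\pi_Q(\cP)=0$. Under {\rm(C)}, the reversed jump measure $\mu^\star_q$ is the unit mass at the point of $(q-K)\cap\cP$, for $\pi_Q$-almost every $q$.
\end{Corollary}

\begin{proof}
Almost surely there is no jump in some interval $(1-\delta,1]$, so $X_1\in\cP$. By the compensation formula, $\sigma^\star(D)$ is the mean number of $T_n\in(0,1]$ with $Q_n\in D$. The remaining assertions are contained in Theorem \ref{main}.
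\end{proof}

\begin{Corollary}\label{gap}
Assume {\rm(A)}, {\rm(C)} and $\int\lambda\,d\nu>0$.
\begin{enumerate}
\item[(i)] Given $K$, the distribution $\nu$ determines the law of the stationary process. Two ergodic stationary processes with the same $K$ and different laws have mutually singular stationary distributions.
\item[(ii)] For every $t>0$, each point of the open unit disc is an eigenvalue of the transition operator $P_t$ on $L^2(\nu)$. In particular there is no spectral gap.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Theorem \ref{main} and stationarity, almost surely $X_{(-t)-}=\psi_t(X_0)$ for all $t\ge0$. So the law of the past is the image of $\nu$ under a fixed map. Distinct ergodic laws are mutually singular on the past, by the ergodic theorem. This gives (i).

Since $X_0=\psi_t(X_t)$ almost surely, the adjoint of $P_t$ is the isometry $Vg=g\circ\psi_t$. Suppose that $V$ were onto. Then $X_t$, and with it the path on $[0,t]$, would almost surely be a function of $X_0$. Given $X_0$, the event that no jump occurs in $[0,t]$ has positive probability by (A). It would then have probability one, contrary to $\int\lambda\,d\nu>0$.

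Hence there is $g\ne0$ with $P_tg=0$. The functions $V^ng$ are orthogonal, and $P_tV$ is the identity. For $|z|<1$, the function $\sum_{n\ge0}z^nV^ng$ is therefore an eigenfunction with eigenvalue $z$.
\end{proof}

\section{Forcing on finitely many modes}

In this section $Z\subset\sZ^2\setminus\{0\}$ is finite, non-empty and symmetric, and $E_Z$ is the space of real trigonometric polynomials with modes in $Z$.

\subsection{Poisson kicks}\label{poisson}

Let $\lambda>0$ be constant, and let the kicks be independent with a common law $\mu$ on $E_Z\setminus\{0\}$. Then (A) holds.

If $\mu$ has a finite mean, a stationary distribution exists by the usual argument. The $L^2$ norm of the vorticity decays at least like $e^{-t}$ between the jumps, so its mean stays bounded when $X_0=0$. With probability $e^{-\lambda\delta}$ there is no jump in $[t-\delta,t]$, and $\hh_\delta$ maps $L^2$-bounded sets to relatively compact subsets of $\sE$. The laws of $X_t$, $t\ge1$, are therefore tight, and the Krylov--Bogolyubov theorem applies to this Feller process.

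\begin{Theorem}\label{dich}\
\begin{enumerate}
\item[(i)] Let $Z$ be non-degenerate. Then {\rm(B)} holds for every $\mu$ with a density on $E_Z$. For every $J\ge1$ and almost every $(p_1,\dots,p_J)\in E_Z^J$, condition {\rm(C)} holds for all $\mu$ carried by $\{p_1,\dots,p_J\}$.
\item[(ii)] Let $\mu$ be carried by a countable set whose elements and non-zero differences are non-degenerate. Then the reversed process is deterministic for every viscosity outside a set of Hausdorff dimension zero. This set does not depend on $\lambda$ or on the initial distribution.
\item[(iii)] Let $Z$ be degenerate and $X_0\in E_Z$. Then, for every $\mu$ and $T>0$, the jump times in $(0,T]$ are not almost surely a function of $X_T$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $Z$ is non-degenerate, then so is almost every element of $E_Z$. Theorem \ref{rigid}(ii) and integration in polar coordinates show that $\cN\cap E_Z$ is a Lebesgue null set. This gives (i). For (ii), recall that viscosity $\eta$ amounts to multiplying all kicks by $A=1/\eta$, and apply Theorem \ref{rigid}(ii) to each kick and each difference.

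In case (iii), $\hh_t=e^{t\Delta}$ on $E_Z$ by \eqref{sym}. Condition on $X_0$, on the kicks, and on there being exactly $n>\dim E_Z$ jumps in $(0,T]$. Then $X_T\in E_Z$ is a smooth function of the $n$ jump times, which are uniformly distributed on a simplex. Near a point of maximal rank this function is, in suitable coordinates, a projection with fibres of positive dimension. By Fubini's theorem it is not injective on any set of full measure.
\end{proof}

\begin{remark}
Part (ii) covers the example in the introduction. If $Z$ is non-degenerate and $\mu$ has a density, Theorem \ref{main} recovers the time of the last kick exactly and confines its size to a Lebesgue null subset of $E_Z$. We do not know whether that set is a single point. Nor do we know whether exceptional viscosities actually occur in (ii).
\end{remark}

\subsection{Randomly switched forces}\label{switch}

Let $I_t$ be an irreducible continuous-time Markov chain on $\{0,\dots,J\}$, and let $X_t$ solve \eqref{ns} with force $f_{I_t}$, where $f_0=0$. Then $(X_t,I_t)$ is a PDMP in which only the force jumps. Although the vorticity is now continuous in time, it still records every switch.

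\begin{Theorem}
Let $Z$ be non-degenerate and $J\ge3$. For almost every $f=(f_1,\dots,f_J)\in E_Z^J$ the following holds for all switching rates and every stationary version of $(X_t,I_t)_{t\in\sR}$. Almost surely, at $t=0$ and at every switching time $t$,
\begin{equation}\label{sw}
X_t\in\cP^{f_i}\quad\text{if and only if}\quad i=I_{t-}.
\end{equation}
Consequently $X_0$ determines $(X_t,I_t)_{t\le0}$.
\end{Theorem}

\begin{proof}
Fix a word $i_1,\dots,i_n$ that contains each of $1,\dots,J$, durations $s_1,\dots,s_n>0$, and an index $i'$ different from $i=i_n$. Put
\[
\Psi(w,f)=\hh^{f_{i_n}}_{s_n}\circ\dots\circ\hh^{f_{i_1}}_{s_1}(w).
\]

\noindent 1) We claim that $G_N(\Psi(0,f),f_{i'})$ is $\frac7{12}$-small only for a null set of $f$. Suppose not. The map $\Psi(0,\cdot)$ is holomorphic and bounded on a thin complex neighbourhood of any real cube. By Lemma \ref{two}, the family is then uniformly $\frac7{12}$-small for complex $f$ near $0$. So is $G_N(\Psi(0,f),f_i)$, because $\Psi(0,f)\in\cP^{f_i}$ for all real $f$.

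Take $k,l$ from Lemma \ref{hull}. Choose $m\notin\{0,i,i'\}$ and $m'\in\{i,i'\}\setminus\{0\}$. Put $f_m=ae_k$ and $f_{m'}=be_l$, and let all other forces vanish. For $b=0$ we have $\Psi(0,f)=\varrho ae_k$ with a constant $\varrho>0$, since $m$ occurs in the word. Both
\[
\hh_t^{f_{i'}}(\Psi(0,f))\quad\text{and}\quad\hh_t^{f_i}(\Psi(0,f))
\]
then equal $\varrho ae^{-|k|^2t}e_k$. Their derivatives in $b$ at $b=0$ solve the linearized equation with the same initial value and with sources that differ by $\pm e_l$. The difference of these derivatives is thus $\pm\sum_j(\varrho a)^jv_j(t)e_{l+jk}$, with $v_0=(1-e^{-|l|^2t})/|l|^2$. Cauchy's estimates in $(a,b)$ now contradict Lemma \ref{chain}. This proves the claim.

\noindent 2) By Fubini's theorem, almost every $f$ has the following property: for all such words, all $i'\ne i_n$ and almost all durations, $G_N(\Psi(0,f),f_{i'})$ is not $\frac7{12}$-small. Fix such an $f$, and let $x\in\sE$. The map $\Psi(\cdot,f)$ is holomorphic and bounded near the compact set $\{\hh_s(x):s\ge0\}\cup\{0\}$. Proposition \ref{rest}, applied to $F_N(w)=G_N(\Psi(w,f),f_{i'})$, gives
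\begin{equation}\label{null}
\Psi(\hh_s(x),f)\notin\cP^{f_{i'}}\qquad\text{for almost all }(s,s_1,\dots,s_n).
\end{equation}

\noindent 3) By recurrence, every time is preceded by a visit to the regime $0$ after which each of $1,\dots,J$ has occurred. The entrances into the regime $0$ are exhausted by countably many stopping times. Given the state $x$ at such a time and the word that follows, the holding times have a joint density. By \eqref{null}, almost surely \eqref{sw} holds at every switching time, and also at almost every time. By stationarity it holds at $t=0$.

Now \eqref{sw} recovers $I_0$ from $X_0$. Solve the equation with force $f_{I_0}$ backwards for as long as possible. By injectivity and \eqref{sw}, this ends exactly at the last switching time, where \eqref{sw} identifies the preceding regime. Iterating, we recover the whole past.
\end{proof}

\end{document}
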